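\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\inv}{^{-1}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\sg}[6]{{#1}{#2}{#3}{#4}{#5}{#6}}

\begin{document}

\title[A sign rule for real Deodhar cells]
{A sign rule for real Deodhar cells and the opposed big cells of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only $2\times2$ matrices and a graph with
$16$ vertices, of Marsh and Rietsch's theorem on the cells and Euler
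characteristics of the components of the intersection of two opposed
real big cells in type $G_2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a split real simple group. Each of two opposite Borel
subgroups has a dense orbit on the real flag variety of $G$, and the
intersection $\B^*$ of these orbits is a manifold with many connected
components. The components were described combinatorially by Rietsch
\cite{Rie} and, in type $A$, by Shapiro, Shapiro and Vainshtein
\cite{SSV}. Zelevinsky \cite{Zel} later treated all reduced double
Bruhat cells. Such descriptions may ignore subsets of codimension $2$,
which a computation of Euler characteristics has to take into account.

In type $G_2$ Rietsch found $11$ components and total Euler
characteristic $12$. She conjectured that one specified component
contributes $2$ and each of the others $1$. Marsh and Rietsch \cite{MR}
proved this by locating all the cells of Deodhar's decomposition
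\cite{Deo} of $\B^*$. Their proof, the only one we know of, starts from
the list of components in \cite{Rie}. It computes eight rational maps
by the Chamber Ansatz \cite{BZ}, working in the representations of
dimensions $7$ and $14$. These maps are then evaluated at a test point
in each of the $11$ components and in each of the $76$ cells of
positive codimension.

Our purpose is to replace that computation by one rule, valid in every
type. A point of a Deodhar cell is given by a product of $2\times2$
matrices, one for each letter of a reduced word. The rule, proved in
Section~\ref{s:rule}, says that \emph{the point lies in the closure of
the open cell whose matrices have the same signs in their lower left
corners}. In type $G_2$ it reduces the problem to the small graph in
Figure~\ref{f:graph}. From this graph we read off the whole result of
\cite{MR}, including the number of cells of each dimension in each
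component (Theorem~\ref{t:main}). The list of components is obtained
along the way. Beyond elementary topology we assume only the standard
structure theory of $G$.

Several ingredients have antecedents. Section~\ref{s:deodhar} reproves
Deodhar's decomposition, with the coordinates and the argument of
\cite{MR,MR2}. In type $A$, Alves and Saldanha \cite{AS,AS2} use a
related stratification in which every letter carries a sign. They
describe the two sides of a stratum of codimension $1$, exploit
conjugation by diagonal sign matrices, and count strata by means of the
spin group. Our deformation into an open cell is akin to the chopping
and advancing of locally convex curves in \cite{GS}, and moving between
Bruhat cells by root elements of fixed sign is a familiar device in
total positivity \cite{Lus}. Finally, Proposition~\ref{p:components}
is a case of Zelevinsky's theorem in different coordinates. We deduce
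it from the rule by crossing walls, as he does, but without generalized
minors.

\section{The cells of $\B^*$}

\subsection{Preliminaries}\label{s:prelim}

Our reference for algebraic groups is \cite{Spr}. Let $G$ be the group
of real points of a split, simply connected, simple algebraic group
over $\R$. All spaces carry the real topology. Fix opposite Borel
subgroups $B^\pm=TU^\pm$, and write $\alpha_i$, $\alpha_i^\vee$ and
$s_i$ for the simple roots, coroots and reflections. Chevalley
generators determine homomorphisms $\varphi_i:SL_2(\R)\to G$, and we
put
\[
x_i(t)=\varphi_i\sm1t01,\qquad y_i(t)=\varphi_i\sm10t1,\qquad
\dot s_i=x_i(1)y_i(-1)x_i(1)=\varphi_i\sm01{-1}0 .
\]
For $w$ in the Weyl group $W$, the product $\dot w$ of the $\dot s_i$
along a reduced expression depends only on $w$. We write $\ell$ for the
length, $<$ for the Bruhat order and $w_0$ for the longest element. The
object of study is the open set
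\[
\B^*=(B^+\dot w_0B^+\cap B^-B^+)/B^+\ \subset\ G/B^+ .
\]

Let $T^\circ$ be the identity component of $T$, and let
$B^\circ=T^\circ U^+$. By the Bruhat decomposition, every double coset
$U^-gU^+$ or $U^+gU^+$ contains exactly one element of $N_G(T)$. This
has two consequences.
\begin{enumerate}
\item[(a)] If $g,g'\in U^-\dot wB^\circ$ and $gB^+=g'B^+$, then
$gB^\circ=g'B^\circ$.
\item[(b)] If $M,M'\in SL_2(\R)$ have nonzero lower left entries $c,c'$
and $\varphi_i(M')\in B^\circ\varphi_i(M)B^\circ$, then $c$ and $c'$
have the same sign.
\end{enumerate}
For (a), compare the torus factors of $g$ and $g'$. For (b), the
identity
\[
\varphi_i\sm abcd=x_i(a/c)\,\dot s_i\inv\alpha_i^\vee(c)\,x_i(d/c)
\]
gives $\alpha_i^\vee(c'/c)\in T^\circ$, and applying the $i$th
fundamental weight gives $c'/c>0$.

\subsection{Construction of Deodhar's pieces}\label{s:deodhar}

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$. Put
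$v_k=s_{i_1}\cdots s_{i_k}$ and $X_k=B^+\dot v_kB^+/B^+\cong\R^k$. The
maps
\[
X_k\to X_{k-1},\qquad b\dot v_kB^+\mapsto b\dot v_{k-1}B^+
\quad(b\in B^+),
\]
are $B^+$--equivariant affine line bundles. The fibre over $gB^+$
consists of the points
\begin{equation}\label{e:fibre}
g\,x_{i_k}(m)\dot s_{i_k}\inv B^+=
\begin{cases}
g\,y_{i_k}(1/m)B^+&\text{if $m\in\R^*$,}\\
g\,\dot s_{i_k}B^+&\text{if $m=0$.}
\end{cases}
\end{equation}
For $F\in\B^*\subset X_N$ let $F_k$ be its image in $X_k$. Define
$\si(F)=(\si_0,\dots,\si_N)$ by $F_k\in U^-\dot\si_kB^+/B^+$, so that
$\si_0=\si_N=1$. Deodhar's pieces are the sets
\[
D_\si=\{F\in\B^*\mid\si(F)=\si\}.
\]

\begin{defn}
A sequence $\si=(\si_0,\dots,\si_N)$ in $W$ with $\si_0=\si_N=1$ is
\emph{distinguished} if each $\si_k$ is $\si_{k-1}$ or
$\si_{k-1}s_{i_k}$, and is the latter whenever
$\si_{k-1}s_{i_k}<\si_{k-1}$. We call $k$ a \emph{pause}, a \emph{rise}
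or a \emph{fall} according as $\si_k=\si_{k-1}$, $\si_k>\si_{k-1}$ or
$\si_k<\si_{k-1}$.
\end{defn}

Given a distinguished $\si$, put $z_k=\varphi_{i_k}(M_k)$ and
$g_k=z_1\cdots z_k$, where
\begin{equation}\label{e:matrices}
M_k=\begin{pmatrix}1&0\\t_k&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}m_k&-1\\1&0\end{pmatrix}
\end{equation}
at a pause, a rise and a fall respectively, with $t_k\in\R^*$ and
$m_k\in\R$. Thus $z_k$ is $y_{i_k}(t_k)$, $\dot s_{i_k}$ or
$x_{i_k}(m_k)\dot s_{i_k}\inv$.

\begin{prop}[\cite{Deo,MR}]\label{p:deodhar}
The set $D_\si$ is empty unless $\si$ is distinguished. In that case it
is a submanifold of $\B^*$, and $(t_k,m_k)\mapsto F=g_NB^+$ is a
semi--algebraic diffeomorphism from the space of parameters onto
$D_\si$. Moreover $F_k=g_kB^+$ and $g_k\in U^-\dot\si_k$ for all $k$.
\end{prop}

\begin{proof}
We climb the tower of bundles, starting from $g_0=1$. Suppose that
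$F_{k-1}=gB^+$ with $g=g_{k-1}\in U^-\dot w$, and let $i=i_k$. If
$ws_i<w$, then $w\alpha_i<0$, so
$gx_i(m)\dot s_i\inv\in U^-\dot w\dot s_i\inv$ for every $m$. Hence the
whole fibre \eqref{e:fibre} gives a fall. If $ws_i>w$, then
$w\alpha_i>0$, so $gy_i(t)\in U^-\dot w$, while
$g\dot s_i\in U^-\dot w\dot s_i$. Hence $m\ne0$ gives a pause and $m=0$
a rise. In all cases $g_k\in U^-\dot\si_k$.

Over the submanifold of $X_{k-1}$ already constructed, the coordinate
$m$ trivializes the bundle. We have just seen that prescribing $\si_k$
selects the whole bundle, its zero section, or the complement of that
section. The proposition follows by induction.
\end{proof}

\subsection{Signs}

All three matrices in \eqref{e:matrices} have a nonzero lower left
entry. For $F\in\B^*$ let $h_k(F)$ be the sign of this entry of $M_k$.
We obtain a \emph{sign vector} $h(F)\in\{+,-\}^N$, and we set
\[
D_\si(h)=\{F\in D_\si\mid h(F)=h\}.
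\]
This set is nonempty exactly when $h$ is $-$ at every rise and $+$ at
every fall. The nonempty $D_\si(h)$ are the connected components of
$D_\si$, and we call them the \emph{cells} of $\B^*$. They are the
cells of \cite{MR}, where signs are recorded at the pauses only. A cell
with $c$ rises is semi--algebraically diffeomorphic to $\R^{N-c}$. The
open cells belong to $\si=(1,\dots,1)$ and are denoted by
\[
D(h)=\{y_{i_1}(t_1)\cdots y_{i_N}(t_N)B^+\mid
t_k\text{ has sign }h_k\text{ for all }k\}.
\]

\section{The sign rule}\label{s:rule}

We push a point of $\B^*$ towards an open cell by acting on it with
elements $x_i(-\eps)$, where $\eps>0$ is small.

\begin{lem}\label{l:push}
Let $g\in U^-\dot w$, and let $v$ be the shorter of $w$ and $s_iw$.
Then $x_i(-\eps)g\in U^-\dot vB^\circ$ for all sufficiently small
$\eps>0$.
\end{lem}

\begin{proof}
We have $U^-=Ry_i(\R)$, where $R$ is the unipotent radical of the
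parabolic subgroup generated by $B^-$ and $x_i(\R)$. Also $\dot w$ is
$\dot v$ or $\dot s_i\dot v$. So $g\in R\,\varphi_i(M)\dot v$ with
$M=\sm10c1$ or $M=\sm01{-1}c$ for some $c\in\R$. The upper left entry
of $\sm1{-\eps}01M$ is $1-\eps c$ or $\eps$, and is positive for small
$\eps>0$. Since $x_i(-\eps)$ normalizes $R$, it follows that
\[
x_i(-\eps)g\in R\,y_i(\R)\,T^\circ x_i(\R)\,\dot v .
\]
Finally $T^\circ x_i(\R)\dot v\subset\dot vB^\circ$, because
$v\inv\alpha_i>0$.
\end{proof}

\begin{prop}[sign rule]\label{p:rule}
Every cell $D_\si(h)$ lies in the closure of $D(h)$. In particular the
two cells lie in the same connected component of $\B^*$.
\end{prop}

\begin{proof}
We use induction on $\sum_k\ell(\si_k)$. If the sum is zero there is
nothing to prove. Otherwise choose $i$ such that $s_i\si_k<\si_k$ for
some $k$. Let $F\in D_\si(h)$, and put $x=x_i(-\eps)$ and $F'=xF$. For
small $\eps>0$ we have $F'\in\B^*$, and we mark the data attached to
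$F'$ with primes.

Equivariance gives $g'_kB^+=F'_k=xg_kB^+$. By Lemma~\ref{l:push},
$\si'_k$ is therefore the shorter of $\si_k$ and $s_i\si_k$, and
$xg_k\in U^-\dot\si'_kB^\circ$. By \ref{s:prelim}(a) we can write
$xg_k=g'_kb_k$ with $b_k\in B^\circ$, for $0\le k\le N$. Then
\[
z'_k=(g'_{k-1})\inv g'_k=b_{k-1}\,z_k\,b_k\inv ,
\]
so $h(F')=h$ by \ref{s:prelim}(b). Since
$\sum_k\ell(\si'_k)<\sum_k\ell(\si_k)$, induction gives
$F'\in\overline{D(h)}$. Now let $\eps$ tend to $0$.
\end{proof}

\section{The cells in type $G_2$}\label{s:G2}

For the rest of the paper $G$ has type $G_2$, the root $\alpha_1$ is
short, and $(i_1,\dots,i_6)=(1,2,1,2,1,2)$.

The distinguished sequences are easily listed. Their terms have length
at most $3$, and so have unique reduced expressions. Suppose that $\si$
leaves $1$ by a run of exactly $r$ rises. As the letters alternate, the
next step is a pause, and then $r$ falls are forced, which bring $\si$
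back to $1$. Such an excursion takes $2r+1$ steps. Six steps leave room
for one or two excursions with $r=1$, or for one with $r=2$. Hence the
cells are as follows.
\begin{itemize}
\item In codimension $0$ there is a cell $D(h)$ for each
$h\in\{+,-\}^6$.
\item In codimension $1$ there are four pieces $D_1,\dots,D_4$, where
$D_k$ has its rise at $k$ and its fall at $k+2$. The cells $D_k(h)$ are
indexed by the $h$ with $h_k=-$ and $h_{k+2}=+$. We call them
\emph{walls}.
\item In codimension $2$ there are three pieces with four cells each.
Their sign vectors are
\begin{equation}\label{e:codim2}
(-,a,+,-,b,+),\qquad(-,-,a,+,+,b),\qquad(a,-,-,b,+,+),
\end{equation}
where $a,b\in\{+,-\}$.
\end{itemize}

The sign rule gives one open cell next to each wall, and a symmetry
gives a second. For $1\le k\le4$ let $h^{(k)}$ be obtained from $h$ by
reversing the three signs $h_k,h_{k+1},h_{k+2}$.

\begin{lem}\label{l:wall}
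The wall $D_k(h)$ lies in the closures of both $D(h)$ and $D(h^{(k)})$.
\end{lem}

\begin{proof}
The off--diagonal Cartan integers $-1$ and $-3$ are odd. So for
$\{i,j\}=\{1,2\}$, conjugation by $\dot s_i^2=\alpha_i^\vee(-1)$ fixes
$x_i(t)$ and $y_i(t)$, and replaces $t$ by $-t$ in $x_j(t)$ and
$y_j(t)$. Conjugation by $\tau=\alpha_1^\vee(-1)\alpha_2^\vee(-1)$
therefore negates the parameters of all four subgroups and inverts
$\dot s_1$ and $\dot s_2$. In particular $\tau D(h')=D(-h')$ for all
$h'$. On the factor $z_kz_{k+1}z_{k+2}$ of a point of $D_k$ it acts by
\[
\dot s_i\,y_j(t)x_i(m)\,\dot s_i\inv\ \longmapsto\
\dot s_i\inv y_j(-t)x_i(-m)\,\dot s_i
=\dot s_i\,y_j(t)x_i(-m)\,\dot s_i\inv .
\]
Thus $\tau$ preserves $D_k$, keeping the signs in positions $k,k+1,k+2$
and reversing the others. By the sign rule we have
$D_k(h)\subset\overline{D(h)}$, and also
\[
D_k(h)=\tau D_k(-h^{(k)})\subset\tau\,\overline{D(-h^{(k)})}
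=\overline{D(h^{(k)})}.\qedhere
\]
\end{proof}

\section{The connected components of $\B^*$: crossing the walls}
\label{s:components}

Let $\Gamma$ be the graph with vertex set $\{+,-\}^6$ in which $h$ is
joined to $h^{(k)}$, by an edge labelled $k$, whenever
$h_k\ne h_{k+2}$. Exactly one end of such an edge has $h_k=-$ and
$h_{k+2}=+$. So the vertices of $\Gamma$ correspond to the open cells
and its edges to the walls.

\begin{prop}\label{p:components}
Two points of $\B^*$ lie in the same connected component if and only if
their sign vectors lie in the same component of $\Gamma$.
\end{prop}

\begin{proof}
By the sign rule we may assume that both points lie in open cells. The
`if' part then follows from Lemma~\ref{l:wall}.

For the converse, let $\Omega$ be the union of the open cells and the
walls. A path in $\B^*$ between our two points can be moved off the
three submanifolds of codimension $2$, by transversality. It thus
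suffices to show that the component of $\Gamma$ containing $h(F)$ is a
locally constant function of $F\in\Omega$. This is clear at points of
open cells, so let $F\in D_k(h)$. The conditions $\si_j=1$ for
$j\ne k,k+1$ hold at $F$, and they are open since $U^-B^+$ is open in
$G$. By the list in Section~\ref{s:G2}, a neighbourhood of $F$
therefore meets only $D_k$ and open cells. Inside it choose a ball
about $F$ which the hypersurface $D_k$ cuts along a disc into two
halves. The disc lies in $D_k(h)$, and each half, being connected, lies
in a single open cell. By Lemma~\ref{l:wall} these open cells must be
$D(h)$ and $D(h^{(k)})$, and $h$ is adjacent to $h^{(k)}$ in $\Gamma$.
\end{proof}

To find the components of $\Gamma$, encode a vertex $h$ by the triple
$(S,h_1,h_6)$, where
\[
S=\{k\mid h_k\ne h_{k+2}\}\subset\{1,2,3,4\}.
\]
Every triple occurs exactly once, and $S$ is the set of labels of the
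edges at $h$. Crossing an edge has the following effect.
\[
\begin{array}{l|cccc}
\text{label of the edge}&1&2&3&4\\ \hline
\text{elements which enter or leave }S&2,3&1,3,4&1,2,4&2,3\\
\text{which of $h_1,h_6$ is reversed}&h_1&\text{neither}&\text{neither}&h_6
\end{array}
\]
So $h\mapsto S$ makes $\Gamma$ a four--sheeted covering of the graph in
Figure~\ref{f:graph}, with $(h_1,h_6)$ as coordinate on the fibres.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.2,
 v/.style={draw,rounded corners,inner sep=3pt},
 e/.style={fill=white,inner sep=1.5pt,font=\scriptsize}]
\begin{scope}
 \node at (-0.7,0) {(A)};
 \node[v] (S1) at (0,0) {$1$};
 \node[v] (S123) at (1.3,0) {$123$};
 \node[v] (S24) at (2.8,0.7) {$24$};
 \node[v] (S34) at (2.8,-0.7) {$34$};
 \draw (S1) -- node[e]{$1$} (S123);
 \draw (S123) -- node[e]{$2$} (S24);
 \draw (S123) -- node[e]{$3$} (S34);
 \draw (S24) -- node[e]{$4$} (S34);
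\end{scope}
\begin{scope}[shift={(4.8,0)}]
 \node at (-0.7,0) {(B)};
 \node[v] (S4) at (0,0) {$4$};
 \node[v] (S234) at (1.3,0) {$234$};
 \node[v] (S12) at (2.8,0.7) {$12$};
 \node[v] (S13) at (2.8,-0.7) {$13$};
 \draw (S4) -- node[e]{$4$} (S234);
 \draw (S234) -- node[e]{$2$} (S12);
 \draw (S234) -- node[e]{$3$} (S13);
 \draw (S12) -- node[e]{$1$} (S13);
\end{scope}
\begin{scope}[shift={(0,-2.4)}]
 \node at (-0.7,0) {(C)};
 \node[v] (S2) at (0,0.7) {$2$};
 \node[v] (S3) at (0,-0.7) {$3$};
 \node[v] (S1234) at (1.3,0) {$1234$};
 \node[v] (S14) at (2.8,0) {$14$};
 \draw (S2) -- node[e]{$2$} (S1234);
 \draw (S3) -- node[e]{$3$} (S1234);
 \draw (S1234) to[bend left=35] node[e]{$1$} (S14);
 \draw (S1234) to[bend right=35] node[e]{$4$} (S14);
\end{scope}
\begin{scope}[shift={(4.8,-2.4)}]
 \node at (-0.7,0) {(D)};
 \node[v] (S23) at (0.1,0) {$23$};
 \node[v] (S124) at (2.2,0.7) {$124$};
 \node[v] (S134) at (2.2,-0.7) {$134$};
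 \draw (S23) -- node[e]{$2$} (S124);
 \draw (S23) -- node[e]{$3$} (S134);
 \draw (S124) to[bend right=30] node[e]{$1$} (S134);
 \draw (S124) to[bend left=30] node[e]{$4$} (S134);
\end{scope}
\node[v] at (8.7,-1.2) {$\varnothing$};
\end{tikzpicture}
\caption{The quotient of $\Gamma$. The boxes are the sets $S$.}
\label{f:graph}
\end{figure}

We now lift the cycles of this graph, numbering the components of
$\Gamma$ as we go.
\begin{enumerate}
\item[($\varnothing$)] Over $\varnothing$ lie four isolated vertices.
These are the components $1$--$4$.
\item[(A)] The only cycle is the triangle, which reverses $h_6$ alone.
There are two components, each a double cover of (A). They are $5$ and
$6$, with $h_1=-$ and $h_1=+$ respectively over the triangle.
\item[(B)] The triangle reverses $h_1$ alone. The two double covers are
$7$ and $8$, with $h_6=-$ and $h_6=+$ respectively over the triangle.
\item[(C)] The only cycle reverses both $h_1$ and $h_6$. The two double
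covers are $9$ and $10$, with $h_1h_6=-$ and $h_1h_6=+$ respectively
over $1234$, and with the opposite values over $14$.
\item[(D)] One triangle reverses $h_1$ alone and the other $h_6$ alone.
So the four--sheeted cover of (D) is connected. It is component $11$.
\end{enumerate}
The numbering agrees with the list which \cite{MR} reproduces from
\cite{Rie}, as one sees from the following representatives.
\begin{equation}\label{e:labels}
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
1:&\sg++++++&2:&\sg------&3:&\sg+-+-+-\\
4:&\sg-+-+-+&5:&\sg-++---&6:&\sg+--+++\\
7:&\sg---++-&8:&\sg+++--+&9:&\sg-++--+\\
10:&\sg++--++&11:&\sg+++---
\end{array}
\end{equation}

\section{The Euler characteristics}

Let $X$ be a connected component of $\B^*$, and let $n_c$ be the number
of cells of codimension $c$ in $X$. The Euler characteristic with
compact supports is additive over semi--algebraic cell decompositions
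and equals $(-1)^d$ on $\R^d$. As $X$ is open in $X_6\cong\R^6$,
Poincar\'e duality gives
\begin{equation}\label{e:euler}
\chi(X)=\chi_c(X)=n_0-n_1+n_2 .
\end{equation}

By Proposition~\ref{p:components}, $n_0$ and $n_1$ are the numbers of
vertices and edges of the corresponding component of $\Gamma$. Each of
(A), (B), (C) has four vertices and four edges, while (D) has three
vertices and four edges. So $(n_0,n_1)$ is $(1,0)$ for the components
$1$--$4$, it is $(8,8)$ for $5$--$10$, and it is $(12,16)$ for $11$.

To find $n_2$ we write down $S$ for the sign vectors \eqref{e:codim2}
and look up the component in Section~\ref{s:components}.
\[
\begin{array}{c|cc|cc|cc}
&\multicolumn{2}{c|}{(-,a,+,-,b,+)}
&\multicolumn{2}{c|}{(-,-,a,+,+,b)}
&\multicolumn{2}{c}{(a,-,-,b,+,+)}\\
(a,b)&S&\text{component}&S&\text{component}&S&\text{component}\\ \hline
(+,+)&124&11&12&8&123&6\\
(+,-)&1234&9&124&11&134&11\\
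(-,+)&14&10&23&11&23&11\\
(-,-)&134&11&234&7&34&5
\end{array}
\]
Each of the components $5$--$10$ occurs once, and component $11$ occurs
six times.

\begin{rems}
In \cite{MR} a cell is written as a string of signs with $0$ at each
rise and $*$ at each fall. The sign rule says that its component is
found by substituting $-$ for $0$ and $+$ for $*$. This locates every
individual cell.

The same substitution works in any type. Once the open cells in a
component $X$ are known, for instance from \cite{Zel}, it gives
$\chi(X)$ as the sum of $(-1)^{\operatorname{codim}D_\si}$ over the
cells $D_\si(h)$ with $D(h)\subset X$.
\end{rems}

Inserting our counts into \eqref{e:euler} completes the proof of the
theorem of Marsh and Rietsch.

\begin{thm}\label{t:main}
In type $G_2$ the manifold $\B^*$ has $11$ connected components,
numbered as in \eqref{e:labels}. The number $n_c$ of cells $D_\si(h)$
of codimension $c$ in each of them, and its Euler characteristic
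$\chi$, are as follows.
\[
\begin{array}{c|ccc|c}
\text{\rm Component}&n_0&n_1&n_2&\chi\\ \hline
1,\ 2,\ 3,\ 4&1&0&0&1\\
5,\ 6,\ 7,\ 8,\ 9,\ 10&8&8&1&1\\
11&12&16&6&2
\end{array}
\]
In particular $\chi=2$ for component $11$ and $\chi=1$ for the other
ten, so that $\chi(\B^*)=12$.
\end{thm}

\end{document}
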